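\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{propo}{Proposition}[section]

\begin{document}

\title{A short proof of H\"older continuity for signed solutions to doubly
nonlinear parabolic equations in the mixed cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Skrypnik's theorem that bounded
sign-changing solutions to equations modelled on
$$\partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\big)=0$$
are H\"older continuous in the two supercritical mixed ranges. The proof uses
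one energy inequality with three test functions. It makes no distinction between
solutions near zero and away from zero, and it needs neither integral Harnack
inequalities nor the regularity theory of the parabolic $p$-Laplacian.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^N$ be open, $p>1$ and $q>0$. We study the equation
\begin{equation}\label{eq}
\partial_t\big(|u|^{q-1}u\big)-\Div\mathbf A(x,t,u,Du)=0
\quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
where $\mathbf A$ is a Carath\'eodory vector field such that, for some $K_1,K_2>0$,
\begin{equation}\label{struct}
\mathbf A(x,t,u,\xi)\cdot\xi\ge K_1|\xi|^p,\qquad
|\mathbf A(x,t,u,\xi)|\le K_2|\xi|^{p-1}.
\end{equation}
The \emph{data} are $N,p,q,K_1,K_2$. The letter $\gamma$ stands for positive
constants, not always the same, that are determined by the data. We put
$m:=\max(1,q)$.

\begin{theorem}\label{main}
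Assume that $p\ne2$ and
\begin{equation}\label{range}
mp+N(p-1-m)>0.
\end{equation}
Then every locally bounded local weak solution $u$ to \eqref{eq}, \eqref{struct}
is locally H\"older continuous in $\Omega_T$. More precisely, let $M>0$ and
$\mathcal Q_\rho:=B_\rho(x_0)\times[t_0-M^{q+1-p}\rho^p,t_0]$. If
$\mathcal Q_{\rho_0}\Subset\Omega_T$ and $|u|\le M$ in $\mathcal Q_{\rho_0}$, then
\begin{equation}\label{holder}
\osc_{\mathcal Q_\rho}u\le\gamma M(\rho/\rho_0)^{\alpha_0},\qquad 0<\rho\le\rho_0,
\end{equation}
where $\alpha_0\in(0,1)$ depends only on the data.
\end{theorem}

This contains the theorem of Skrypnik \cite[Theorem 1.1]{Skr}, whose two ranges are
\begin{align*}
&0<q<p-1,\quad p<2,\quad p+N(p-2)>0 &&(\text{here }m=1),\\
&q>p-1,\quad p>2,\quad qp+N(p-1-q)>0 &&(\text{here }m=q).
\end{align*}

Equation \eqref{eq} changes when a constant is added to $u$, so we treat all of
its translates together. Write $[z]^q:=|z|^{q-1}z$ and let $\mathcal B$ be the
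family of increasing functions
$$\beta_a(z):=\frac{[a+z]^q-[a]^q}{[a+1]^q-[a]^q},\qquad a\in\mathbb R.$$
They satisfy $\beta_a(0)=0$ and $\beta_a(1)=1$. For $\beta\in\mathcal B$, a
\emph{$\beta$-solution} is a bounded weak solution $v$ of \eqref{eq},
\eqref{struct} with $\beta(v)$ under the time derivative; see
Section~\ref{sec:sol}. The time scale attached to a level $k>0$ is
$$\theta(k):=\beta(k)\,k^{1-p}.$$
\emph{No constant in this paper depends on the choice of $\beta\in\mathcal B$.}
Theorem~\ref{main} follows by iterating the next statement, in which
$Q_r:=B_r\times[-r^p,0]$.

\begin{propo}\label{reduction}
Assume $p\ne2$ and \eqref{range}. There are $L\ge2$ and $\eta_0\in(0,\frac12]$,
depending only on the data, such that every $\beta$-solution $0\le v\le1$ in
$Q_L$ satisfies
$$\text{either}\quad v\ge\eta_0\ \text{ in }Q_{1/4},\qquad\text{or}\quad
v\le1-\eta_0\ \text{ in }Q_{1/4}.$$
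\end{propo}

For $q=1$, H\"older continuity is due to DiBenedetto and to Chen and DiBenedetto;
see \cite{CD,DiB}. Signed solutions of \eqref{eq} were treated in \cite{BDL} for
$q=p-1$, in \cite{BDLS} for $p>2$, $q<p-1$, and in \cite{LS} for $p<2$, $q>p-1$.
In the mixed ranges, non-negative solutions were handled by Gianazza and Jesus
for $p>2$ (see the account in \cite[Section 1.2]{CHKL}) and in \cite{CHSSY}, and
signed solutions in \cite{Skr}. As in \cite{CV,VV}, these works use integral
Harnack inequalities to carry measure information forward in time. Recently,
Cassanello, Henriques, Kurki Sch\"atzler and Liao \cite{CHKL} settled the case of
equality in \eqref{range} in the mixed ranges, and found bounded discontinuous
solutions there when the inequality is reversed. They note that their method
adapts to the strict ranges as well.

Proposition~\ref{reduction} rests on two results. The first says that mass is
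retained in a large ball. It is the only place where \eqref{range} is used.

\begin{theorem}\label{retention}
Assume \eqref{range}. Given $\alpha\in(0,1)$ and $H>0$, there are $R\ge2$ and
$\kappa\in(0,1)$, depending only on the data, $\alpha$ and $H$, such that every
$\beta$-solution $0\le v\le1$ in $B_R\times[s,t]$ with $t-s\le H$ satisfies
$$\big|B_1\cap\{v(\cdot,s)\ge\tfrac14\}\big|\ge\alpha|B_1|
\quad\Longrightarrow\quad
\big|B_R\cap\{v(\cdot,t)\ge\kappa\}\big|\ge\kappa|B_R|.$$
\end{theorem}

The second turns lasting positivity in measure into pointwise positivity. Its
statement and its proof are the same for slow and for fast diffusion.

\begin{theorem}\label{positivity}
Let $p>1$, $q>0$ and $\alpha\in(0,1)$. There are $\Lambda>0$ and $\eta\in(0,1)$,
depending only on the data and $\alpha$, with the following property. Let
$v\ge0$ be a $\beta$-solution in $B_{2r}\times[s,t]$ and let $k>0$. If
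$t-s\ge\Lambda\,\theta(k)r^p$ and
\begin{equation}\label{density}
\big|B_r\cap\{v(\cdot,\tau)\ge k\}\big|\ge\alpha|B_r|
\quad\text{for all }\tau\in[s,t],
\end{equation}
then $v(\cdot,t)\ge\eta k$ in $B_{r/2}$.
\end{theorem}

\begin{remark}\label{rem:crit}
Theorem~\ref{retention}, and with it Theorem~\ref{main}, also holds when
\eqref{range} is an equality; the change in the proof is given in
Section~\ref{sec:crit}. This recovers the critical H\"older regularity of
\cite{CHKL}.
\end{remark}

The argument is simpler than the earlier ones in three respects. For each we say
what is borrowed.

First, the earlier proofs reduce the oscillation while $u$ is close to zero, and
then invoke the H\"older theory of the parabolic $p$-Laplacian. Uniformity over
$\mathcal B$ removes this second stage, together with all case distinctions on
the signs and sizes of $\sup u$ and $\inf u$. Rescaling the nonlinearity along
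with the solution is a familiar device for Stefan and porous medium type
problems; see for instance \cite{AC}. Intrinsic scaling and the alternative over
a stack of cylinders in Section~\ref{sec:red} are DiBenedetto's
\cite[Chapter III]{DiB}.

Second, the integral Harnack inequalities of \cite{CHSSY,Skr} and the retention
estimate of \cite{CHKL} come from a bound for the flux $\iint|Du|^{p-1}$, which
in turn needs a weighted gradient estimate. We use a decreasing test function
that lies between two positive constants, and the flux is absorbed at once. The
statement of Theorem~\ref{retention} is modelled on
\cite[Proposition 3.1]{CHKL}. The sublinear differential inequality for the mass
goes back to Herrero and Pierre \cite{HP}, and bounded monotone test functions
are common in problems with measure data \cite{BG}.

Third, Theorem~\ref{positivity} replaces the three expansion of positivity
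results used in \cite{Skr}, and those used in \cite{CHKL}. Its test function, and
the idea of contracting the measure of sublevel sets uniformly in time, are due
to Chen and DiBenedetto \cite{CD}, \cite[Chapter IV]{DiB}; they were adapted to
$q>p-1$ in \cite{BDGLS} and \cite[Appendix B]{Skr}. We observe that, after a
waiting time, this argument needs no relation between $p$ and $q$. It also needs
no explicit evaluation of integrals and no differentiability in time.

The only outside facts used are the Sobolev and Poincar\'e inequalities and the
lemma on fast geometric convergence. Section~\ref{sec:pre} proves the energy
inequality and a De Giorgi type lemma. Sections~\ref{sec:red} and \ref{sec:hol}
prove Proposition~\ref{reduction} and Theorem~\ref{main}. Appendices A and B,
which depend only on Section~\ref{sec:pre}, prove Theorems~\ref{retention} and
\ref{positivity}.

\section{Preliminaries}\label{sec:pre}

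\subsection{Notation and Notion of Solution}\label{sec:sol}

We write $B_r=B_r(0)$, and $X\asymp Y$ if $\gamma^{-1}Y\le X\le\gamma Y$.
Let $B$ be a ball and $\beta\in\mathcal B$. A bounded function
$$v\in C([s,t];L^1(B))\cap L^p(s,t;W^{1,p}(B))$$
is a \emph{$\beta$-solution} in $B\times[s,t]$ if there is a measurable field
$\mathbf F$ with $\mathbf F\cdot Dv\ge K_1|Dv|^p$ and
$|\mathbf F|\le K_2|Dv|^{p-1}$ such that
\begin{equation}\label{weak}
\int_B\beta(v)\,\psi\,dx\,\Big|_{t_1}^{t_2}
+\int_{t_1}^{t_2}\!\!\int_B\mathbf F\cdot D\psi\,dx\,d\tau=0
\end{equation}
for all $\psi\in W^{1,p}_0(B)\cap L^\infty(B)$ and $s\le t_1<t_2\le t$. Pointwise
inequalities and oscillations are understood up to null sets. By continuity in
time, a bound $v\ge k$ or $v\le k$ in a cylinder holds on each of its time slices.

Local weak solutions of \eqref{eq} are understood as in \cite{BDL,Skr}. They
belong to
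$$C_{loc}(0,T;L^{q+1}_{loc}(\Omega))\cap L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega)),$$
and for time-independent test functions their defining identity is \eqref{weak}
with $\beta=\beta_0$ and $\mathbf F=\mathbf A(x,t,u,Du)$. So a locally bounded
one is a $\beta_0$-solution in every cylinder compactly contained in $\Omega_T$.

\subsection{Scaling}

Let $v$ be a $\beta$-solution, $\beta=\beta_a$. For $\mu\in\mathbb R$, $k\ne0$
and $r>0$ put
\begin{equation}\label{scale}
\tilde v(x,t):=\frac{v(x_0+rx,\,t_0+\vartheta r^pt)-\mu}{k},\qquad
\vartheta:=\frac{\beta(\mu+k)-\beta(\mu)}{|k|^{p-2}k}>0.
\end{equation}
Since
$$\frac{\beta_a(\mu+kz)-\beta_a(\mu)}{\beta_a(\mu+k)-\beta_a(\mu)}
=\beta_{(a+\mu)/k}(z),$$
the function $\tilde v$ is a $\beta_{(a+\mu)/k}$-solution, with the field
$r^{p-1}\mathbf F/(|k|^{p-2}k)$ and the same $K_1,K_2$. For $\mu=0$ and $k>0$ we
have $\vartheta=\theta(k)$. The choice $\mu=1$, $k=-1$ gives $\vartheta=1$, so
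$1-v$ is a $\beta_{-1-a}$-solution in the same cylinder as $v$.

\subsection{An Algebraic Lemma}

\begin{lemma}\label{alg}
For $\beta=\beta_a\in\mathcal B$ and $0\le y<z\le1$,
\begin{equation}\label{beta}
\gamma^{-1}(z-y)^m\le\beta(z)-\beta(y)\le\gamma\,(z-y)^{\min(1,q)}.
\end{equation}
If $|a|\ge\frac12$, then $\theta(k)\asymp k^{2-p}$ for $0<k\le1$.
\end{lemma}

\begin{proof}
For real $b>c$ we have $[b]^q-[c]^q\asymp(|b|+|c|)^{q-1}(b-c)$, because the
quotient of the two sides is homogeneous of degree zero and extends to a positive
continuous function on $\{|b|+|c|=1\}$. Hence
$$\beta(z)-\beta(y)\asymp(z-y)\,\varrho^{\,q-1},\qquad
\varrho:=\frac{d}{|a|+|a+1|},\qquad d:=|a+y|+|a+z|.$$
As $d/2\le|a|+|a+1|\le d+1$, we have $d/(d+1)\le\varrho\le2$. Now $d\ge z-y$
gives $\varrho\ge(z-y)/2$, and \eqref{beta} follows. If $|a|\ge\frac12$ and
$y=0$, then $d\ge\frac12$, so $\varrho\ge\frac13$ and $\beta(z)\asymp z$.
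\end{proof}

\subsection{The Energy Inequality}

Let $\varphi=\max(f,0)$, where $f\in C^1[0,\infty)$ and $f'<0$, and let $\Phi$ be
any primitive of $\varphi\beta'$. Where $\varphi=0$, both $\varphi'$ and
$\varphi^p/|\varphi'|^{p-1}$ are read as $0$.

\begin{lemma}\label{energy}
Let $v\ge0$ be a $\beta$-solution in $Q=B\times[t_1,t_2]$, and let $\zeta\ge0$ be
Lipschitz and vanish on $\partial B\times[t_1,t_2]$. Then
\begin{multline}\label{en}
-\int_B\Phi(v)\zeta^p\,dx\,\Big|_{t_1}^{t_2}
+\frac{K_1}2\iint_Q|\varphi'(v)|\,|Dv|^p\zeta^p\,dx\,d\tau\\
\le\gamma\iint_Q\frac{\varphi(v)^p}{|\varphi'(v)|^{p-1}}\,|D\zeta|^p\,dx\,d\tau
+\iint_Q|\Phi(v)|\,|\partial_\tau\zeta^p|\,dx\,d\tau .
\end{multline}
\end{lemma}

\begin{proof}
We handle the time derivative as in \cite{AL}. Since $\varphi$ is non-increasing,
$\Phi(z)-\Phi(y)\ge\varphi(z)(\beta(z)-\beta(y))$ for all $y,z\ge0$. For almost
every $\tau\in(t_1+h,t_2)$ we use \eqref{weak} on $[\tau-h,\tau]$ with
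$\psi=(\varphi(v)\zeta^p)(\cdot,\tau)$ and get
$$\int_B\frac{\Phi(v(x,\tau))-\Phi(v(x,\tau-h))}{h}\,\zeta^p(x,\tau)\,dx
\ge-\int_{B\times\{\tau\}}\mathbf F_h\cdot D\big(\varphi(v)\zeta^p\big)\,dx,$$
where $\mathbf F_h(\cdot,\tau)$ is the mean of $\mathbf F$ over $[\tau-h,\tau]$.
Integrate in $\tau$, move the difference quotient onto $\zeta^p$, and let
$h\to0$. Since $\Phi(v)\in C([t_1,t_2];L^1(B))$ and $\mathbf F_h\to\mathbf F$ in
$L^{p/(p-1)}$,
\begin{multline*}
\int_B\Phi(v)\zeta^p\,dx\,\Big|_{t_1}^{t_2}
-\iint_Q\Phi(v)\,\partial_\tau\zeta^p\,dx\,d\tau\\
\ge\iint_Q\Big(K_1|\varphi'(v)|\,|Dv|^p\zeta^p
-pK_2\,\varphi(v)|Dv|^{p-1}\zeta^{p-1}|D\zeta|\Big)\,dx\,d\tau.
\end{multline*}
Young's inequality gives \eqref{en}.
\end{proof}

\subsection{A De Giorgi Type Lemma}

Both parts of the next lemma are standard for $q=1$; see \cite{DGV}. We give the
proof because we need a constant that is uniform over $\mathcal B$.

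\begin{lemma}\label{DG}
There is $\nu\in(0,1)$, depending only on the data, with the following property.
Let $v\ge0$ be a $\beta$-solution in $Q=B_r\times[s,t]$, let $k>0$, and assume
one of the conditions
\begin{itemize}
\item[\rm(a)] $t-s=\theta(k)r^p$ and $|Q\cap\{v<k\}|\le\nu|Q|$;
\item[\rm(b)] $t-s\le\nu\,\theta(k)r^p$ and $v(\cdot,s)\ge k$ in $B_r$.
\end{itemize}
Then $v(\cdot,t)\ge k/2$ in $B_{r/2}$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $k=r=1$ and $t=0$. For $j\ge0$ set
$$k_j:=\tfrac12+2^{-j-1},\qquad U_j:=B_{k_j}\times(-k_j,0],\qquad
A_j:=Q\cap U_j\cap\{v<k_j\},$$
and let $A_j(\tau)$ be the slice of $A_j$ at time $\tau$. In both cases
$|A_0|\le\nu|B_1|$. Choose cutoffs $0\le\zeta_j\le1$ on
$\mathbb R^N\times(-\infty,0]$, equal to $1$ on $U_{j+1}$ and to $0$ off $U_j$,
with Lipschitz constant at most $\gamma2^j$. Put $g_j:=(k_j-v)_+\zeta_j$.

Apply \eqref{en} on $[s,\tau]$ with $\zeta=\zeta_j$, $\varphi(z)=(k_j-z)_+$ and
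$\Phi(k_j)=0$. Then $0\le-\Phi(v)\le\mathbf 1_{\{v<k_j\}}$, and \eqref{beta}
gives $-\Phi(v)\ge\gamma^{-1}2^{-j(m+1)}$ where $v<k_{j+1}$. The term at time $s$
vanishes, since $\zeta_j=0$ there in case (a) and $\Phi(v)=0$ there in case (b).
Therefore
$$\sup_\tau|A_{j+1}(\tau)|+\iint_Q|Dg_j|^p\,dx\,d\tau\le\gamma^{j+1}|A_j|.$$
The Sobolev and H\"older inequalities give
$\int|g|^p\,dx\le\gamma|\{g\ne0\}|^{p/N}\int|Dg|^p\,dx$ for
$g\in W^{1,p}_0(B_1)$. We apply this to $g_{j+1}(\cdot,\tau)$, which vanishes off
$A_{j+1}(\tau)$ and is at least $2^{-j-3}$ on $A_{j+2}(\tau)$. Integration in
$\tau$ yields
$$|A_{j+2}|\le\gamma^{j+1}|A_j|^{1+p/N}.$$
Recall that if $X_i\ge0$ satisfy $X_{i+1}\le Cb^iX_i^{1+\epsilon}$ with $b>1$,
$\epsilon>0$, and $X_0\le C^{-1/\epsilon}b^{-1/\epsilon^2}$, then $X_i\to0$
\cite[Chapter I, Lemma 4.1]{DiB}. So $|A_{2i}|\to0$ if $\nu$ is small enough.
Thus $v\ge\frac12$ in $Q\cap(B_{1/2}\times(-\frac12,0])$, and in particular at
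time $0$.
\end{proof}

\section{Proof of Proposition \ref{reduction}}\label{sec:red}

The statement is symmetric in $v$ and $1-v$, and one of the numbers $a$, $-1-a$
has modulus at least $\frac12$. By Lemma~\ref{alg} we may therefore assume that
the time scale of $v$ satisfies
\begin{equation}\label{theta}
\theta(k)\asymp k^{2-p},\qquad 0<k\le1.
\end{equation}
About the time scale of $w:=1-v$ we use only that it is at most $k^{1-p}$ for
$k\le1$.

Let $\nu$ be as in Lemma~\ref{DG}. Take $R_1,\kappa_1$ from
Theorem~\ref{retention} with $\alpha=\nu$ and $H=2+2^{p-1}$. Then take
$\Lambda_1,\eta_1$ from Theorem~\ref{positivity} with $\alpha=\kappa_1$, and put
$$S:=1+\Lambda_1\kappa_1^{1-p}R_1^p,\qquad
P_s:=B_1\times[s-\theta(\tfrac12),s].$$
Note that $\theta(\frac12)\le2^{p-1}$. Either
\begin{equation}\label{alt1}
|P_s\cap\{v<\tfrac12\}|>\nu|P_s|\quad\text{for every }s\in[-S-2,-2],
\end{equation}
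or
\begin{equation}\label{alt2}
|P_s\cap\{v<\tfrac12\}|\le\nu|P_s|\quad\text{for some }s\in[-S-2,-2].
\end{equation}

\subsection{Analysis of the First Alternative}

Let $t\in[-S,0]$. By \eqref{alt1} with $s=t-2$, there is a time in
$[t-2-2^{p-1},t-2]$ at which $|B_1\cap\{w>\frac12\}|\ge\nu|B_1|$.
Theorem~\ref{retention} gives
$$\big|B_{R_1}\cap\{w(\cdot,t)\ge\kappa_1\}\big|\ge\kappa_1|B_{R_1}|
\quad\text{for all }t\in[-S,0].$$
By the choice of $S$, Theorem~\ref{positivity} applies to $w$ on $[-S,t]$, with
$r=R_1$ and $k=\kappa_1$, for each $t\in[-1,0]$. Hence
\begin{equation}\label{out1}
v\le1-\eta_1\kappa_1\quad\text{in }B_1\times[-1,0].
\end{equation}

\subsection{Analysis of the Second Alternative}

For the time $s$ in \eqref{alt2}, Lemma~\ref{DG}(a) gives
$v(\cdot,s)\ge\frac14$ in $B_{1/2}$.

Let $p>2$. By \eqref{theta} there is $k\in(0,\frac14]$, depending only on the
data, with $\nu\,\theta(k)2^{-p}\ge S+2$. Lemma~\ref{DG}(b), applied in
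$B_{1/2}\times[s,t]$ for each $t\in[-1,0]$, shows that
\begin{equation}\label{out2}
v\ge k/2\quad\text{in }B_{1/4}\times[-1,0].
\end{equation}

Let $p<2$. Theorem~\ref{retention} with $\alpha=2^{-N}$ and $H=S+2$ provides
$R_2,\kappa_2$ such that
$$\big|B_{R_2}\cap\{v(\cdot,t)\ge k\}\big|\ge\kappa_2|B_{R_2}|
\quad\text{for all }t\in[-2,0]\text{ and }0<k\le\kappa_2.$$
Take $\Lambda_2,\eta_2$ from Theorem~\ref{positivity} with $\alpha=\kappa_2$. By
\eqref{theta} there is $k\in(0,\kappa_2]$, depending only on the data, with
$\Lambda_2\theta(k)R_2^p\le1$. Applying that theorem on $[-2,t]$ for each
$t\in[-1,0]$, we get
\begin{equation}\label{out3}
v\ge\eta_2k\quad\text{in }B_1\times[-1,0].
\end{equation}

\subsection{Proof of Proposition \ref{reduction} Concluded}

None of the constants above depends on $L$. Choose $L\ge2R_1$ with
$L^p\ge S+2+2^{p-1}$, and also $L\ge2R_2$ if $p<2$. Then every cylinder used lies
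in $Q_L$, and the proposition follows from \eqref{out1}--\eqref{out3}. \qed

\section{H\"older Continuity, Proof of Theorem \ref{main}}\label{sec:hol}

Put $\sigma_0:=1-\eta_0\in[\frac12,1)$, and let $0\le v\le1$ be a
$\beta$-solution in $Q_L$. By Proposition~\ref{reduction},
$\mu\le v\le\mu+\sigma_0$ in $Q_{1/4}$ for some $\mu\in\{0,\eta_0\}$. Define
$\tilde v$ by \eqref{scale}, centred at the origin, with this $\mu$, with
$k=\sigma_0$ and with $r=1/(8L)$. By \eqref{beta} we have
$c^p\le\vartheta\le2^p$, where $c\in(0,1)$ depends only on the data. The upper
bound shows that $0\le\tilde v\le1$ in $Q_L$. The lower bound shows that, with
$\epsilon_0:=cr$,
$$\osc_{Q_{\epsilon_0\rho}}v\le\sigma_0\osc_{Q_\rho}\tilde v,\qquad 0<\rho\le L.$$
Now $\tilde v$ satisfies the same assumptions as $v$, with another member of
$\mathcal B$. By induction,
\begin{equation}\label{decay}
\osc_{Q_{\epsilon_0^nL}}v\le\sigma_0^n,\qquad n=0,1,2,\dots
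\end{equation}

Let $u$ be as in Theorem~\ref{main}. Apply \eqref{scale} to $u$ with $\mu=-M$,
$k=2M$ and $r=\rho_0/(2L)$, so that $\vartheta=2^{2-p}M^{q+1-p}$. The result is a
$\beta_{-1/2}$-solution in $Q_L$ with values in $[0,1]$. Hence \eqref{decay}
gives \eqref{holder} with $\alpha_0=\log\sigma_0/\log\epsilon_0$. The same $M$
and $\rho_0$ serve for all $(x_0,t_0)$ in a given compact subset of $\Omega_T$,
so $u$ has a locally H\"older continuous representative. \qed

\section{Appendix A. Proof of Theorem \ref{retention}}

\subsection{Proof Under Condition \eqref{range}}

Condition \eqref{range} says that $1-\frac pN<\frac{p-1}m$. Fix $\lambda\in(0,1)$
strictly between these two numbers. Then $\delta:=\frac{m\lambda}{p-1}<1$ and
$N(1-\lambda)<p$. For $R\ge2$ to be chosen, let $\epsilon:=R^{-N/m}$ and
$$\varphi(z):=\Big(1+\int_z^1\frac{dy}{(y+\epsilon)^{\delta}}\Big)_+,\qquad
\Phi(0)=0,\qquad \zeta:=\xi^{\frac1{1-\lambda}},\qquad \xi(x):=1-\frac{|x|}R.$$
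On $[0,1]$ we have $1\le\varphi\le1+\frac1{1-\delta}$, and hence
$\Phi\asymp\beta$. By \eqref{beta}, $v^m\le\gamma\Phi(v)$, so that
$$\frac{\varphi(v)^p}{|\varphi'(v)|^{p-1}}\,|D\zeta|^p
\le\gamma\,(v+\epsilon)^{m\lambda}\zeta^{p\lambda}|D\xi|^p
\le\gamma\,\big(\Phi(v)\zeta^p+R^{-N}\big)^\lambda|D\xi|^p.$$
The function $\mathcal M(\tau):=\int_{B_R}\Phi(v(x,\tau))\zeta^p\,dx$ is
continuous. By \eqref{en} and H\"older's inequality, for $s\le s'<t$,
\begin{equation}\label{mass}
\mathcal M(s')-\mathcal M(t)\le
\gamma\,e(R)\int_{s'}^t\big(\mathcal M(\tau)+1\big)^\lambda\,d\tau,
\qquad e(R):=R^{N(1-\lambda)-p},
\end{equation}
and $e(R)\to0$ as $R\to\infty$.

Since $\xi\ge\frac12$ in $B_1$, the hypothesis gives $\mathcal M(s)\ge2c$, where
$c\in(0,1)$ depends only on the data and $\alpha$. Suppose that
$\mathcal M(t)<c$, and let $s'$ be the last time in $[s,t]$ at which
$\mathcal M=2c$. Then $\mathcal M\le2$ on $[s',t]$, and \eqref{mass} gives
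$c\le\gamma H e(R)$. We fix $R$ so large that this is false. Thus
$\mathcal M(t)\ge c$, and by \eqref{beta}, for every $\kappa\in(0,1)$,
$$c\le\gamma\int_{B_R}\beta(v(x,t))\,dx
\le\gamma\,\kappa^{\min(1,q)}|B_R|
+\gamma\,\big|B_R\cap\{v(\cdot,t)\ge\kappa\}\big|.$$
For $\kappa$ small in terms of the data, $c$ and $R$, the last measure must be at
least $\kappa|B_R|$. \qed

\subsection{The Case of Equality}\label{sec:crit}

This subsection is needed only for Remark~\ref{rem:crit}. If \eqref{range} is an
equality, take $\lambda:=1-\frac pN=\frac{p-1}m\in(0,1)$ and
$$\varphi(z):=\Big(1+\frac1{\log R}\int_z^1\frac{dy}{y+\epsilon}\Big)_+,\qquad
\xi(x):=\min\Big(1,\frac{\log(R/|x|)}{\log R}\Big).$$
This $\xi$ is the cutoff of \cite{CHKL}. Again $1\le\varphi\le\gamma$ on $[0,1]$.
The bound for $\varphi^p/|\varphi'|^{p-1}$ acquires the factor $(\log R)^{p-1}$,
while H\"older's inequality produces
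$\|D\xi\|_{L^N}^p=\gamma(\log R)^{p/N-p}$. So \eqref{mass} holds with
$e(R)=(\log R)^{-\lambda}$, and the rest of the proof is unchanged.

\section{Appendix B. Proof of Theorem \ref{positivity}}

By \eqref{scale} we may take $r=1$. Let $\zeta(x):=\min(1,2-|x|)$ in $B_2$, let
$\nu_0:=2^{-N}\nu/5$ with $\nu$ from Lemma~\ref{DG}, and set
$$Y(z,\tau):=\frac1{|B_2|}\int_{B_2\cap\{v(\cdot,\tau)<z\}}\zeta^p\,dx.$$
This function takes values in $[0,1]$ and is non-decreasing in $z$. We show that
lowering the level and waiting reduces the excess of $Y$ over $4\nu_0$ by a fixed
factor.

\subsection{Main Lemma}

\begin{lemma}\label{step}
There are $\delta,\sigma\in(0,1)$ and $\Lambda_0>0$, depending only on the data
and $\alpha$, with the following property. Let $v\ge0$ be a $\beta$-solution in
$B_2\times[s,t]$ that satisfies \eqref{density} with $r=1$. Let
$t-s\ge\Lambda_0\theta(k)$ and $y\ge0$. Then
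$$Y(k,\tau)\le4\nu_0+y\ \text{ for all }\tau\in[s,t]
\quad\Longrightarrow\quad Y(\delta k,t)\le4\nu_0+\sigma y.$$
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $k=1$. For $\epsilon\in(0,\frac12)$ to be chosen, let
$$\varphi(z):=\big((z+\epsilon)^{1-p}-1\big)_+,\qquad\Phi(1)=0,\qquad
\ell:=\Big(\log\frac1{v+\epsilon}\Big)_+.$$
By Fubini's theorem,
\begin{equation}\label{E}
E(\tau):=-\frac1{|B_2|}\int_{B_2}\Phi(v(x,\tau))\,\zeta^p\,dx
=\int_0^1Y(z,\tau)\,\varphi(z)\beta'(z)\,dz.
\end{equation}
The function $E$ is continuous, and $0\le E\le\varphi(0)$. We have
$\varphi^p/|\varphi'|^{p-1}\le(p-1)^{1-p}$ and
$|\varphi'(v)||Dv|^p=(p-1)|D\ell|^p$. So \eqref{en} gives, for
$s\le t_1<t_2\le t$,
$$E(t_2)-E(t_1)+\frac1\gamma\int_{t_1}^{t_2}\!\!\int_{B_2}|D\ell|^p\zeta^p\,dx\,d\tau
\le\gamma_0\,(t_2-t_1),$$
where $\gamma$ and $\gamma_0$ depend only on the data, and not on $\epsilon$.

By \eqref{density}, $\ell(\cdot,\tau)$ vanishes on a subset of $B_1$ of measure
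at least $\alpha|B_1|$. Hence, for almost every $\tau$, Poincar\'e's inequality
$\int_{B_\rho}\ell^p\,dx\le\gamma(\alpha)\int_{B_\rho}|D\ell|^p\,dx$ holds for all
$\rho\in[1,2]$. The sets $\{\zeta^p>h\}$, $0<h<1$, are such balls, so integration
in $h$ gives
$$\gamma(\alpha)\int_{B_2}|D\ell|^p\zeta^p\,dx\ge\int_{B_2}\ell^p\zeta^p\,dx
\ge|B_2|\Big(\log\frac1{2\epsilon}\Big)^pY(\epsilon,\tau).$$
We can therefore fix $\epsilon$, depending only on the data and $\alpha$, so that
\begin{equation}\label{ode}
E(t_2)-E(t_1)\le\gamma_0\int_{t_1}^{t_2}
\Big(1-\frac{Y(\epsilon,\tau)}{\nu_0}\Big)\,d\tau.
\end{equation}

Put $I:=\int_0^\epsilon\varphi\beta'\,dz$, $J:=\int_\epsilon^1\varphi\beta'\,dz$
and $\Lambda_0:=\varphi(0)/\gamma_0$. We claim that
\begin{equation}\label{barrier}
E(t)\le E_*:=2\nu_0I+(4\nu_0+y)J.
\end{equation}
By \eqref{E}, $E(\tau)\le Y(\epsilon,\tau)I+(4\nu_0+y)J$. So $E(\tau)>E_*$ forces
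$Y(\epsilon,\tau)>2\nu_0$. Suppose that $E(t)>E_*$, and let $(s',t]$ be the
largest interval of this form in $[s,t]$ on which $E>E_*$. Then \eqref{ode} gives
$$E(s')\ge E(t)+\gamma_0(t-s')>E_*.$$
By continuity $s'=s$. But then $E(s)>\gamma_0\Lambda_0=\varphi(0)$, which is
impossible. This proves \eqref{barrier}.

By \eqref{beta}, $I\ge I_0:=\gamma^{-1}\varphi(\epsilon)\epsilon^m>0$, and there
is $\delta\in(0,\epsilon)$, depending only on the data and $\alpha$, such that
$\int_0^\delta\varphi\beta'\,dz\le\varphi(0)\beta(\delta)\le I_0/2$. Keeping only
the levels $z\ge\delta$ in \eqref{E}, we find $E(t)\ge(J+I/2)\,Y(\delta,t)$.
Together with \eqref{barrier} this gives
$$Y(\delta,t)\le4\nu_0+\frac{J}{J+I/2}\,y.$$
Since $I+J\le\varphi(0)$, the last fraction is at most
$\sigma:=1-I_0/(2\varphi(0))$.
\end{proof}

\subsection{Proof of Theorem \ref{positivity} Concluded}

We may take $k=r=1$ and $s=0$. Fix $n$ with $\sigma^n\le\nu_0$, and put
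$$s_j:=\Lambda_0\sum_{0\le i<j}\delta^{i(1-p)},\qquad
\Lambda:=s_n+\delta^{n(1-p)}.$$
Condition \eqref{density} holds at every level $\delta^j$, and
$\theta(\delta^j)\le\delta^{j(1-p)}$. Starting from $Y\le1$, Lemma~\ref{step}
gives by induction
$$Y(\delta^j,\tau)\le4\nu_0+\sigma^j\quad\text{for all }\tau\in[s_j,t],
\qquad j=0,\dots,n.$$
As $t\ge\Lambda$, it follows that
$$\big|B_1\cap\{v(\cdot,\tau)<\delta^n\}\big|\le5\nu_0|B_2|=\nu|B_1|
\quad\text{for all }\tau\in[t-\theta(\delta^n),t].$$
Lemma~\ref{DG}(a) now yields $v(\cdot,t)\ge\eta:=\delta^n/2$ in $B_{1/2}$. \qed

\end{document}
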